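\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\x}{\mathbf x}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}

\title{A short solution of the isotopism problem for Dempwolff's 6-dimensional rank 2 semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{Source}, Lavrauw, Marino, Polverino and Trombetti compared Dempwolff's presemifields $\cD_A$ and $\cD_{AB}$ of order $q^6$ with the semifields known at the time. We reprove their results by elementary linear algebra. An explicit isotopism replaces a classification that rests on algebraic curves, and a comparison of three coefficients replaces canonical forms and counting. The proof also shows that every $\cD_A$ whose parameter has norm different from $\pm1$ is new.
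\end{abstract}

\section{Introduction}

A finite {\it presemifield} is a finite abelian group with a biadditive multiplication that has no zero divisors. It is a {\it semifield} if it has an identity. Two presemifields, with multiplications $\star$ and $\circ$, are {\it isotopic} if $g_1(x\star y)=g_2(x)\circ g_3(y)$ for some additive bijections $g_1,g_2,g_3$. Every isotopy class contains a semifield, and the orders of its nuclei and center depend only on the class. Our general reference is \cite{LaPo}.

Throughout, $q$ is odd, $K=\F_{q^3}$, $N$ is the norm of $K$ over $\F_q$, and $\xi$ is a nonsquare of $\F_q$. For $r\in\{1,2\}$, read modulo $3$, put
$$A_{a,r}(x)=x^{q^r}-ax^{q^{-r}},\qquad H_{b,r}(x)=x-bx^{q^r},\qquad B_{b,r}=2H_{b,r}^{-1}-\id .$$
Dempwolff \cite{De} proved that the multiplication
\begin{equation}\label{eq:mult}
(u,v)\star(x,y)=(u,v)\begin{pmatrix}x&y\\ f(y)&\xi g(x)\end{pmatrix}
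\end{equation}
makes $K^2$ a presemifield in the following two cases, where $a,b\in K^*$:
$$\begin{array}{lll}
\cD_A(a,r):& f=g=A_{a,r},& N(a)\ne1;\\[2pt]
\cD_{AB}(b,r):& f=A_{b^2,r},\quad g=B_{b,-r},& N(b)\ne\pm1 .
\end{array}$$
In both cases the left nucleus has order $q^3$, the center has order $q$, and the other two nuclei have order at most $q^2$ \cite[Theorem 4.3]{De}.

The question whether these presemifields are new was answered by Lavrauw, Marino, Polverino and Trombetti in \cite{Source}, after they had treated the analogues of order $q^{2n}$, $n>3$, in \cite{LMPT15}. Here, as in their work, {\it known} refers to the examples surveyed in \cite[Section 2]{Source}, and {\it new} means not isotopic to any of them. (Later constructions include $\cD_A$; see \cite[Section 5.4]{Ko}.)

We give a shorter proof of the four theorems of \cite{Source}. If $N(a)=-1$, then $\cD_A$ is isotopic to a presemifield of Ebert, Marino, Polverino and Trombetti \cite{EMPT} (Theorem \ref{thm:old}). All other presemifields $\cD_A$ are new (Theorem \ref{thm:A}). All presemifields $\cD_{AB}$ are new, and we determine their geometric type (Theorem \ref{thm:AB}). The new examples remain new when the Knuth operations and the translation dual are allowed (Theorem \ref{thm:der}). Theorem \ref{thm:A} is stronger than its counterpart in \cite{Source}, which states that the family {\it contains} new presemifields and leaves possible exceptions when $q\equiv1\pmod 6$.

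The only earlier proof we know is that of \cite{Source}, and we depart from it in two main ways. For $N(a)=-1$, that proof locates $\cD_A$ in a geometric class and then applies the uniqueness theorem of \cite{EMPT}, which is proved with algebraic curves. We write down an isotopism instead. For $N(a)\ne-1$, that proof fixes a quadric, brings the spread set to a canonical form from \cite{LMPT11}, computes in the group of the quadric, and counts isotopy classes. We fix the spread set and let the quadric vary. The coordinate changes that preserve the spread set are block diagonal, so the invariants can be read from the coefficients of the determinant.

Several ingredients are borrowed. The normal form $\{(\x,\x^\sigma)\}$ of a scattered subspace comes from \cite{LMPT11,LuMPT14}. The substitutions (\ref{eq:subA}) and (\ref{eq:subB}) are used in \cite{Source} to find transversal lines. The translation duals were computed in \cite{LMPT15}. We verify these formulas where they are needed. About $\cD_A$ and $\cD_{AB}$ we assume only Dempwolff's results above. The general facts that we quote, and the description of the known examples, are stated in Section 2.

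\section{Rank $2$ semifields of order $q^6$ and their determinants}

For $z\in\F_{q^6}$ let $\bar z=z^{q^3}$ and $T(z)=z+z^{q^2}+z^{q^4}$. Thus $T$ is the trace onto $\F_{q^2}$, and its restriction to $K$ is the trace onto $\F_q$. Fix $\omega\in\F_{q^2}$ with $\omega^2=\xi$. Then $\bar\omega=-\omega$, and $\{\omega,1\}$ is a $K$-basis of $\F_{q^6}$.

We recall the standard setting \cite{LaPo,LuMPT08}. Let $\bS$ be a presemifield of order $q^6$ with left nucleus of order $q^3$ and center of order $q$. Up to isotopy, its right multiplications form a $6$-dimensional $\F_q$-subspace $U$ of $V=M_2(K)$, its {\it spread set}. Two spread sets $U,\tilde U$ define isotopic presemifields if and only if
\begin{equation}\label{eq:iso}
U=X\tilde U^\tau Y\qquad\text{for some }X,Y\in GL(2,K),\ \tau\in\Aut(K).
\end{equation}
The determinant is a nondegenerate quadratic form on $V$. It defines a quadric $\cQ$ and a polarity $\perp$ of $PG(V)=PG(3,q^3)$. Transposing the matrices of $U$ gives the {\it transpose} $\bS^t$. The orthogonal complement of $U$, with respect to the trace of the polar form of $\det$, gives the {\it translation dual} $\bS^\perp$. These two {\it rank two derivatives} are commuting involutions on isotopy classes.

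The {\it weight} of a $K$-subspace $W$ of $V$ is $\dim_{\F_q}(U\cap W)$. In \cite{MPT07} the presemifields above are divided, according to the geometry of $U$ in $PG(V)$, into six families $\cF_0,\dots,\cF_5$. Each family is closed under isotopy and transposition. Only three of them concern us.

\subsection{Family $\cF_3$}\label{sec:F3}

In this family exactly one point $P$ has weight greater than $1$, and its weight is $2$. There is then exactly one plane $\pi$ of weight $5$. When $\pi\ne P^\perp$, the {\it type} of $\bS$ is the pair formed by the weights of $P^\perp$ and $\pi^\perp$. It is invariant under isotopy and transposition. The known examples of odd order are those of \cite{JMPT}, and they have type $(4,1)$.

\subsection{Family $\cF_4$}

We need just one example from this family, constructed in \cite{EMPT}. Take $s\in\F_q^*$, $\theta\in K\setminus\F_q$ and $\varepsilon\in\F_{q^6}$ with
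$$\theta^3=s\theta+1,\qquad \varepsilon\bar\varepsilon=s^2+9\theta+3s\theta^2 .$$
Each $y\in\F_{q^6}$ is uniquely $y_0+y_1\theta+y_2(\varepsilon+\theta^2)$ with $y_i\in\F_{q^2}$, and the multiplication on $\F_{q^6}$ is
\begin{equation}\label{eq:EMPT}
x\circ y=(y_0+y_1\theta+y_2\theta^2)\,x+y_2\,\varepsilon\,\bar x .
\end{equation}

\subsection{Family $\cF_5$}\label{sec:F5}

In this family $U$ is {\it scattered}: no point has weight greater than $1$. There are then $q^3+1$ lines of weight $3$, which form the {\it pseudoregulus} of $U$. Exactly two lines $t_1,t_2$, the {\it transversals}, meet all of them \cite{MPT07,LMPT11}. The position of this pair relative to $\cQ$ is therefore invariant under isotopy and transposition. Up to these operations, the known examples of odd order are as follows.
\begin{itemize}
\item[(a)] Knuth semifields (see \cite[Property 4.7]{MPT07}) and the examples of \cite{MPT11}. At least one transversal lies on $\cQ$.
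\item[(b)] Generalized twisted fields. Here $t_2=t_1^\perp$ \cite[Property 4.8]{MPT07}.
\item[(c)] The presemifields $\bS_1$ and $\bS_2$ of \cite[Theorems 5.3 and 5.8]{LMPT11}, with multiplication $w\circ z=\lambda(z+z^{q^2})w+z\bar w$ on $\F_{q^6}$. For $\bS_1$, $q\equiv1\pmod6$ and $(\lambda\bar\lambda)^{-1}=2(1-\eta)$, where $\eta^2-\eta+1=0$. For $\bS_2$, $3\mid q$ and $(\lambda\bar\lambda)^{-1}=-\rho-\rho^2$, where $\rho\in K\setminus\F_q$ and $\rho^3=\rho+1$.
\end{itemize}

Let $\sigma$ generate $\mathrm{Gal}(K/\F_q)$. A {\it $\sigma$-frame} for $U$ is a system of $K$-linear coordinates $(\x,\x')=(x,y,x',y')$ on $V$ in which $U$ has equation $\x'=\x^\sigma$. In a frame we write
$$\det=\x E\x^\top+2\,\x F\x'^\top+\x'G\x'^\top$$
with $E,G$ symmetric, and we call the $2\times2$ matrices $(E,F,G)$ the {\it blocks}.

A spread set with a frame is scattered, since $(\mu\x)^\sigma=\mu\x^\sigma$ with $\x\ne0$ forces $\mu\in\F_q$. Its pseudoregulus consists of the lines $\langle(\x,0),(0,\x^\sigma)\rangle$, so the transversals are $t_1:\x'=0$ and $t_2:\x=0$. Hence
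\begin{equation}\label{eq:dict}
\begin{gathered}
t_1\subset\cQ\iff E=0,\qquad t_2\subset\cQ\iff G=0,\\
\dim_K(t_1^\perp\cap t_2)=\dim_K(t_2^\perp\cap t_1)=2-\rank F .
\end{gathered}
\end{equation}

The examples in (c) have a frame with $\sigma:x\mapsto x^{q^2}$. Indeed, every $K$-linear map of $\F_{q^6}$ is uniquely $w\mapsto\lambda(z+z')w+z\bar w$ with $z=\omega x+y$ and $z'=\omega x'+y'$. It lies in the spread set exactly when $z'=z^{q^2}$, that is, when $\x'=\x^\sigma$. Its determinant is $\lambda\bar\lambda(z+z')(\bar z+\bar z')-z\bar z$. Put $J=\diag(\xi,-1)$, so that $z\bar z=-\x J\x^\top$. Up to the common factor $-\lambda\bar\lambda$, the blocks are then
\begin{equation}\label{eq:blocksS}
(\delta J,\ J,\ J),\qquad \delta=1-(\lambda\bar\lambda)^{-1}.
\end{equation}
For $\bS_1$ we have $\delta=2\eta-1$, so $\delta^2=-3$. For $\bS_2$ we have $\delta=1+\rho+\rho^2\notin\F_q$, because $\rho$ has degree $3$ over $\F_q$.

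\begin{lemma}\label{lem}
Let $\bS$ and $\tilde\bS$ have $\sigma$-frames with nonzero blocks $(\alpha J,\beta J,\gamma J)$ and $(\tilde\alpha J,\tilde\beta J,\tilde\gamma J)$. If $\bS$ is isotopic to $\tilde\bS$ or to $\tilde\bS^t$, then
$$(\tilde\alpha^\tau:\tilde\beta^\tau:\tilde\gamma^\tau)=(\alpha:\mu\beta:\mu^2\gamma)$$
for some $\tau\in\Aut(K)$ and some $\mu\in K$ with $N(\mu)=1$.
\end{lemma}

\begin{proof}
By (\ref{eq:iso}), there is a $\tau$-semilinear bijection $\phi$ of $V$ with $\phi(\tilde U)=U$ and $\det\phi(X)=c(\det X)^\tau$ for a constant $c\ne0$. In the two frames, write
$$\phi(\x,\x')=(\x^\tau M+\x'^\tau M_1,\ \x^\tau M_2+\x'^\tau M_3).$$
Since $\tau$ commutes with $\sigma$, the condition $\phi(\tilde U)=U$ gives
$$\x^\sigma M^\sigma+\x^{\sigma^2}M_1^\sigma=\x M_2+\x^\sigma M_3\qquad\text{for all }\x\in K^2 .$$
The automorphisms $\id,\sigma,\sigma^2$ are linearly independent over $K$. So $M_1=M_2=0$ and $M_3=M^\sigma$, and $M$ is invertible. Comparing blocks, we obtain
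$$c\tilde\alpha^\tau J^\tau=\alpha MJM^\top,\quad c\tilde\beta^\tau J^\tau=\beta MJ(M^\sigma)^\top,\quad c\tilde\gamma^\tau J^\tau=\gamma M^\sigma J(M^\sigma)^\top .$$
The first two equations show that $M^\sigma=\mu M$ for a scalar $\mu$. Any nonzero entry $m$ of $M$ gives $\mu=m^\sigma/m$, so $N(\mu)=1$. The three right-hand sides are now $\alpha$, $\mu\beta$ and $\mu^2\gamma$ times $MJM^\top$.
\end{proof}

\section{The presemifields $\cD_A$ and $\cD_{AB}$ of order $q^6$}

Let $U(f,g)$ be the set of matrices in (\ref{eq:mult}), and let $\sigma:x\mapsto x^{q^r}$ on $K$. Then $A_{a,r}(x)=x^\sigma-ax^{\sigma^2}$, and for $c\in K^*$ we have
\begin{align}
A_{a,r}(cx)&=c^\sigma A_{a',r}(x),\qquad a'=ac^{\sigma^2}/c^\sigma,\label{eq:scale}\\
A_{a,r}(x+a^{\sigma^2}x^\sigma)&=x^\sigma-a^{1+\sigma}x,\label{eq:subA}\\
B_{b,-r}(x^\sigma-bx)&=x^\sigma+bx.\label{eq:subB}
\end{align}
The first two identities follow by expanding, and the third from $H_{b,-r}(x^\sigma)=x^\sigma-bx$. By Hilbert's Theorem 90, every $a'$ with $N(a')=N(a)$ occurs in (\ref{eq:scale}). In particular, when $N(a)=-1$ we can reach $A_{-1,r}=T-\id$.

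\subsection{$\cD_A$ presemifields}

By (\ref{eq:scale}), $U(A_{a,r},A_{a,r})=\diag(c,c^\sigma)\,U(A_{a',r},A_{a',r})$. So the isotopy class of $\cD_A(a,r)$ depends on $a$ only through $N(a)$. Moreover $A_{a,1}=-aA_{1/a,2}$, so $\cD_A(a,1)$ is isotopic to $\cD_A(1/a,2)$. We may therefore take $r=2$ in this subsection.

\begin{theorem}\label{thm:old}
Every presemifield $\cD_A$ with $N(a)=-1$ is isotopic to the presemifield $(\ref{eq:EMPT})$.
\end{theorem}

\begin{proof}
We show that both are isotopic to $\F_{q^6}$ with the product $(w,z)\mapsto T(z)\bar w-zw$.

We may assume $a=-1$. The map $A=T-\id$ of $\F_{q^6}$ is $\F_{q^2}$-linear and extends $A_{-1,2}$. From $T\circ T=3T$ we get $A\circ A=T+\id=A+2\,\id$, so $A$ is bijective. In the right factor and in the value of (\ref{eq:mult}), identify $(x,y)$ with $z=\omega x+y$. Then $(u,v)\star z=uz+v\omega A(z)$. With $w=u-v\omega$, it follows that
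$$(u,v)\star A(z)=u\,(T(z)-z)+v\omega\,(T(z)+z)=T(z)\bar w-zw .$$

Now consider (\ref{eq:EMPT}). Let $d=3\theta^2-s\in K^*$, the derivative at $\theta$ of the minimal polynomial of $\theta$. Since $\theta^4=s\theta^2+\theta$, we have
$$d^2=s^2+9\theta+3s\theta^2=\varepsilon\bar\varepsilon .$$
By Hilbert's Theorem 90, $\varepsilon=-dk/\bar k$ for some $k\in\F_{q^6}^*$. Euler's formulas \cite[Ch.~III, \S6]{Se} state that $T(1/d)=T(\theta/d)=0$ and $T(\theta^2/d)=1$. So the additive bijection $y\mapsto z=(y_0+y_1\theta+y_2\theta^2)/d$ satisfies $T(z)=y_2$, and
\[
(kw)\circ y=dk\,zw+T(z)\,\varepsilon\bar k\,\bar w=-dk\,\bigl(T(z)\bar w-zw\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:A}
Every presemifield $\cD_A$ with $N(a)\ne\pm1$ belongs to $\cF_5$ and is new. In particular, the family $\cD_A$ has new members for every odd $q\ge5$.
\end{theorem}

\begin{proof}
Put $n=N(a)$. The linear map $(x,x')\mapsto(x+a^{\sigma^2}x',\,x'-a^{1+\sigma}x)$ has determinant $1+n\ne0$. So each element of $V$ is uniquely
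\begin{equation}\label{eq:frameA}
\begin{pmatrix}x+a^{\sigma^2}x'&y+a^{\sigma^2}y'\\ y'-a^{1+\sigma}y&\xi(x'-a^{1+\sigma}x)\end{pmatrix}.
\end{equation}
By (\ref{eq:subA}), the $q^6$ matrices with $\x'=\x^\sigma$ lie in $U$, so this is a $\sigma$-frame. The determinant of (\ref{eq:frameA}) is $\xi Q_a(x,x')-Q_a(y,y')$, where
$$Q_a(x,x')=-a^{1+\sigma}x^2+(1-n)xx'+a^{\sigma^2}x'^2 .$$
The blocks are therefore
\begin{equation}\label{eq:blocksA}
\bigl(-a^{1+\sigma}J,\ \ \tfrac12(1-n)J,\ \ a^{\sigma^2}J\bigr).
\end{equation}
They are all nonzero, so (\ref{eq:dict}) excludes the examples (a) and (b) of Section \ref{sec:F5}.

Suppose that $\cD_A$ is isotopic to $\bS_i$ or $\bS_i^t$. Apply Lemma \ref{lem} to (\ref{eq:blocksA}) and (\ref{eq:blocksS}), and put $e=\mu a^{\sigma^2}$, so that $N(e)=n$. After multiplying the right-hand triple by $a^{\sigma^2}$, we get
$$(\delta^\tau:1:1)=\bigl(-n:\tfrac12(1-n)e:e^2\bigr).$$
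The last two entries give $2e=1-n$. Hence $e\in\F_q$ and $n=e^3$, so
$$e^3+2e=1,\qquad \delta^\tau=-e .$$
Thus $\delta\in\F_q$, which excludes $\bS_2$. For $\bS_1$ we have $e^2=-3$, and then $1=e^3+2e=-e$. Squaring gives $1=-3$, which is false for $q$ odd.
\end{proof}

\subsection{$\cD_{AB}$ presemifields}

\begin{theorem}\label{thm:AB}
Every presemifield $\cD_{AB}$ is new. More precisely:
\begin{itemize}
\item[i)] for $N(b^2)=-1$, it belongs to $\cF_3$ and has type $(3,0)$;
\item[ii)] for $N(b^2)\ne-1$, it belongs to $\cF_5$ and $t_1^\perp\cap t_2$ is a single point.
\end{itemize}
\end{theorem}

\begin{proof}
Put $a=b^2$ and $n=N(a)\neq 1$. Let $V_1$ and $V_2=V_1^\perp$ be the spaces of diagonal and antidiagonal matrices. Then $U=U_1\oplus U_2$, where $U_i=U\cap V_i$ has dimension $3$. Write the elements of $V_1$ as $\diag(x'-bx,\ \xi(x'+bx))$. By (\ref{eq:subB}), $U_1$ has equation $x'=x^\sigma$ in these coordinates. In particular, $U_1$ is scattered.

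\medskip
$i)$ Since $U_1$ is scattered, all points of weight greater than $1$ lie on the line $V_2$. Choose $c$ in (\ref{eq:scale}) so that $a'=-1$, and write
$$[y_1,y_2]=\begin{pmatrix}0&cy_1\\ c^\sigma y_2&0\end{pmatrix},\qquad\text{so that}\qquad U_2=\{[y,T(y)-y]:y\in K\}.$$
On $V_2$ the determinant is a multiple of $y_1y_2$, so the points $P=\langle[1,-1]\rangle$ and $P'=\langle[1,1]\rangle$ are orthogonal.

The point $P$ is given by $T(y)=0$, so it has weight $2$. As $\dim U_2=3$, no other point has weight greater than $1$, and $\cD_{AB}$ belongs to $\cF_3$. The point $P'$ has weight $0$, because $T(y)=2y$ forces $y\in\F_q$ and then $3y=2y$. Hence $\pi=V_1+P$ is the plane of weight $5$, the plane $P^\perp=V_1+P'$ has weight $3$, and $\pi^\perp=P'$ has weight $0$. The type is $(3,0)$, whereas the known examples in Section \ref{sec:F3} have type $(4,1)$.

\medskip
$ii)$ On $V_2$ use the coordinates $y,y'$ of (\ref{eq:frameA}). Together with $x,x'$ they form a $\sigma$-frame, in which
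$$\det=\xi(x'^2-b^2x^2)-Q_a(y,y').$$
Thus $E\ne0$, $G\ne0$, and $F=\diag(0,\frac12(n-1))$ has rank $1$. By (\ref{eq:dict}), neither transversal lies on $\cQ$, which excludes (a), and $t_1^\perp\cap t_2$ is a point. This intersection is a line in case (b), and by (\ref{eq:blocksS}) it is empty in case (c). So $\cD_{AB}$ is new.
\end{proof}

It remains to consider derivatives.

\begin{theorem}\label{thm:der}
Let $\cD$ be a presemifield $\cD_{AB}$, or a presemifield $\cD_A$ with $N(a)\ne\pm1$. Then $\cD$ is not isotopic to any presemifield obtained from a known one by transposition and translation duality.
\end{theorem}

\begin{proof}
The proofs of Theorems \ref{thm:A} and \ref{thm:AB} exclude the transposes of the known examples together with the examples themselves. The two operations are commuting involutions, so it is enough to show that $\cD^\perp$ again satisfies the hypothesis, up to isotopy.

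Let $\hat f$ be the adjoint of $f$ with respect to the form $T(xy)$ on $K$. The polar form of $\det$, evaluated at
$$\begin{pmatrix}x&y\\ f(y)&\xi g(x)\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}u&v\\ -\hat f(v)&-\xi\hat g(u)\end{pmatrix},$$
equals $\xi\,(ug(x)-x\hat g(u))+y\hat f(v)-vf(y)$, which has trace zero. By dimension, the complement of $U(f,g)$ is $\diag(1,-1)\,U(\hat f,\hat g)$. Now $\hat A_{a,r}=A_{a^\sigma,-r}$ and $\hat H_{b,-r}=H_{b^\sigma,r}$, whence $\hat B_{b,-r}=B_{b^\sigma,r}$. So the translation duals of $\cD_A(a,r)$ and $\cD_{AB}(b,r)$ are isotopic to $\cD_A(a^\sigma,-r)$ and $\cD_{AB}(b^\sigma,-r)$. The norms of the parameters are unchanged.
\end{proof}

\begin{remark}
The other Knuth operations require no further comparison. The six Knuth operations permute the orders of the three nuclei, and only the identity and transposition keep the left nucleus in place \cite{LaPo}. The left nucleus of $\cD$ is its only nucleus of order $q^3$. So $\cD$ and $\cD^t$ are the only members of its Knuth orbit with left nucleus of order $q^3$, and the same argument applies to $\cD^\perp$.
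\end{remark}

\end{document}
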